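# Topological transitions driven by quantum statistics: exact solution for anyon pairs and extension to any number of anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exchange phase of anyons can invert the bands of a bound pair in an extended Hubbard chain. This prediction has so far rested on a strong-coupling argument and on numerics for finite arrays. Here we solve the infinite two-anyon chain exactly. For all interactions $U\ge 3J/2$ we obtain the Zak phase at every statistical angle, a necessary and sufficient condition for the transition, and the critical angle in closed form. We prove that a complete gap is open on both sides of the transition, and that a generic edge gains or loses exactly one bound state there. We then show that, at strong coupling, the transition occurs for bound clusters of any number $n$ of anyons. For $n\ge3$ the edge state needs no tuning of the boundary, and the direction in which it jumps depends on $n$ modulo four.

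*Introduction.*—Anyons acquire an arbitrary phase $\theta$ under exchange [1]. On a one-dimensional lattice they are equivalent to bosons with density-dependent tunneling phases [2], and cold-atom experiments now tune $\theta$ continuously [3]. Statistics has thus become a control parameter, and it has been predicted to switch topological phases in superlattices and ladders [4].

A two-particle example was proposed by Olekhno, Rozenblit, Dmitriev, Bobylev and Gorlach [5]. In a Hubbard chain with pair hopping on every second bond, a strongly bound anyon pair (doublon) obeys a Su-Schrieffer-Heeger (SSH) model [6] whose dimerization depends on $\theta$. Diagonalization of finite arrays showed a gap closing near $\theta\approx1$ and an edge state that changes sides. The invariant was evaluated at $\theta=0$ and $\theta=\pi$.

Exact results exist in two limits, neither of which contains this transition. Stepanenko and Gorlach solved the chain for bosons [7], and the two-anyon bound states are known without pair hopping [3,8]. Even in the latter case the open chain is not integrable [9]. For more particles, recent work has found three- and four-anyon bound states [8] and non-Hermitian point-gap topology of $n$-anyon clusters [10].

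In this Letter, we derive the exact phase diagram of the model of Ref. [5], relate it to edge states without assuming strong coupling, and extend the transition to every particle number. Proofs are given in the Supplementary Information (SI).

*Theoretical model.*—Omitting a constant energy per particle, the Hamiltonian is

$$
\hat H=U\sum_j\hat n_j(\hat n_j-1)-J\sum_j(\hat a_j^\dagger\hat a_{j+1}+{\rm H.c.})+\frac P2\sum_{j\ \rm odd}(\hat a_j^{\dagger2}\hat a_{j+1}^2+{\rm H.c.}),\tag{1}
$$

$$
\hat a_l\hat a_j=e^{i\theta\,{\rm sgn}(l-j)}\hat a_j\hat a_l,\qquad \hat a_l\hat a_j^\dagger=\delta_{lj}+e^{-i\theta\,{\rm sgn}(l-j)}\hat a_j^\dagger\hat a_l .\tag{2}
$$

We call $(j,j+1)$ a $P$-bond for odd $j$ and a plain bond otherwise. The unit cell is centered on a $P$-bond. An array with an odd number of sites begins on the left with a $P$-bond and ends on the right with a plain bond. Each edge is treated as the end of a half-infinite chain.

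We take $0\le\theta\le\pi$, $U>0$ and $P\neq0$, and set $J=1$ unless it is displayed. Reversing the signs of both $U$ and $P$ inverts the spectrum, so attraction is covered as well.

Two unbound anyons fill the continuum $|\varepsilon|\le4$. Above it, all configurations with the particles on different sites can be eliminated exactly (SI, Sec. I). A doublon with wave number $K$ then acquires the self-energy

$$
\Sigma(K)=\frac{8\,[1+\cos(K-\theta)]}{\varepsilon+\rho(K)},\qquad \rho(K)=\sqrt{\varepsilon^2-16\cos^2(K/2)} .\tag{3}
$$

As for bosons [7], pair hopping mixes $K$ with $K+\pi$. Put $\Sigma_\pm=[\Sigma(K)\pm\Sigma(K+\pi)]/2$. At Bloch momentum $k=2K$, the bound states with $\varepsilon>4$ are the zero modes of $M=\varepsilon-h$, where

$$
h(k,\varepsilon)=\begin{pmatrix}2U+\Sigma_+&P+\Sigma_-e^{-iK}\\ P+\Sigma_-e^{iK}&2U+\Sigma_+\end{pmatrix}.\tag{4}
$$

This effective chain has hopping of all ranges and no chiral symmetry, so the SSH results do not carry over automatically.

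*Statistics-induced topological transition.*—At $k=0$ the symmetric and antisymmetric states of the cell decouple. With $\sigma=\sin^2(\theta/2)$, the eigenvalues of $M$ are

$$
F_{\rm s}=\varepsilon-2U-P-(1-\sigma)\big(\varepsilon-\sqrt{\varepsilon^2-16}\big),\qquad F_{\rm a}=\varepsilon-2U+P-\frac{8\sigma}{\varepsilon}.\tag{5}
$$

Let $\varepsilon_{\rm s}$ and $\varepsilon_{\rm a}$ be their roots above the continuum, with a missing root replaced by 4.

**Result 1** (SI, Sec. II). Let $U\ge3/2$, and exclude the single point $(U,P,\theta)=(3/2,1,\pi)$.

(i) The upper doublon band lies above the continuum for all $k$. Unless $\varepsilon_{\rm s}=\varepsilon_{\rm a}$, a complete gap separates it from the rest of the spectrum.

(ii) Its Zak phase [11] is $\gamma=0$ if $P(\varepsilon_{\rm s}-\varepsilon_{\rm a})>0$, and $\gamma=\pi$ if $P(\varepsilon_{\rm s}-\varepsilon_{\rm a})<0$.

(iii) A transition at an angle $0<\theta_c<\pi$ occurs if and only if

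$$
-\frac{2J^2}{U}<P<\sqrt{U^2+4J^2}-U .\tag{6}
$$

It is then unique, and $\gamma=\pi$ exactly when $P(\theta-\theta_c)>0$. The critical angle and energy are

$$
\sin^2\frac{\theta_c}{2}=\frac{(1+z^2)(P+2z)}{2z(2+z^2)},\qquad \varepsilon_c=2\Big(z+\frac1z\Big),\tag{7}
$$

where $z$ is the only root in $(0,1)$ of

$$
2z^4+(P-2U)z^3+2z^2-4Uz+4=0 .\tag{8}
$$

The bound $U\ge3/2$ is sharp: for any weaker interaction, the upper band fails to clear the continuum at some $P$ and $\theta$. The lower end of the window (6) is the bosonic gap closing found in Ref. [7].

For the parameters of Ref. [5], $U=1.5$ and $P=-0.75$, these formulas give $z\simeq0.6956$, $\varepsilon_c\simeq4.266$ and $\theta_c\simeq1.105$. The gap is therefore still open at $\theta=1$. The strong-coupling condition $\cos\theta=-UP/2$ gives $0.973$ instead. That condition can also fail qualitatively. At $U=1.5$ it predicts a transition for $1<P<4/3$, where Eq. (6) shows that there is none.

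*Edge states.*—Without chiral symmetry, the Zak phase alone does not guarantee an edge state, because a boundary potential can push the level into a band. What is robust is the change in the number of edge states at $\theta_c$. This behavior is known for continuum Dirac equations with general boundary conditions [12]. We establish it for the full two-anyon lattice problem.

Allow any Hermitian boundary term acting on finitely many doublon states. Suppose the edge binds no normalizable state exactly at $(\varepsilon_c,\theta_c)$. There is then a unique bounded solution at that point, up to normalization. Far from the edge, its doublon weight per site tends to $|u_1|^2$ on the sublattice of the end site and to $|u_2|^2$ on the other sublattice. We call such an edge *regular* if $\Gamma=|u_1|^2-|u_2|^2\ne0$.

**Result 2** (SI, Sec. III). Let $U\ge3/2$ and let $P$ satisfy Eq. (6).

(i) For $\theta$ close to $\theta_c$, a regular edge has exactly one in-gap state on one side of $\theta_c$ and none on the other. The localization length diverges as $|\theta-\theta_c|^{-1}$.

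(ii) If $\Gamma>0$, the left edge has its state in the phase $\gamma=\pi$ and the right edge in the phase $\gamma=0$. If $\Gamma<0$, the assignment is reversed.

(iii) Take the termination of Ref. [5], which raises the energy of a doublon on the end site by $J^2/U$. Both edges are then regular for all $(U,P)$ outside a set of measure zero. Both have $\Gamma>0$ when $U$ is large at fixed $UP$.

*Clusters of $n$ anyons.*—Strong interaction binds $n$ anyons on one site. The cluster crosses a plain bond by $n$ single hops, with amplitude $t_J$. It crosses a $P$-bond by any sequence of single and pair hops, with amplitude $t_P$. At fixed $p=UP/J^2$ all these sequences are of the same order in $J/U$, and their sum factorizes:

$$
r_n(\theta)\equiv\lim_{U\to\infty}\Big|\frac{t_P}{t_J}\Big|=\prod_{m}\big|1+m^2p\,e^{i\theta}\big|,\qquad m=n-1,\,n-3,\ldots>0 .\tag{9}
$$

For bosons, a single $P$-bond is equivalent to a biaxial spin in a transverse field, and the zeros of this product correspond to Garg's quenching of spin tunneling [13]. The statistical angle acts as a rotation of that field by $\theta/2$.

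**Result 3** (SI, Sec. IV). Fix $n\ge2$ and $p\ne0$, and let $U/J$ be sufficiently large.

(i) If

$$
\prod_m\big|1-m^2|p|\big|<1,\tag{10}
$$

the two cluster bands are separated by a complete gap except at one angle $\theta_c=\theta_n+O(J^2/U^2)$, where $r_n(\theta_n)=1$. The Zak phase is $\pi$ on the side of smaller $r_n$ and $0$ on the other side. If the product exceeds 1, there is no transition.

(ii) Assume Eq. (10). Use unmodified open ends for $n\ge3$, and the termination of Ref. [5] for $n=2$. Then an edge state disappears from one end of the array and appears at the other exactly at $\theta_c$. In the phase $\gamma=\pi$ it sits at the left end for $n\equiv1,2\pmod 4$ and at the right end for $n\equiv3,0\pmod4$.

Condition (10) holds whenever $0<|p|<2/(n-1)^2$, so every particle number has a transition. For example, $\cos\theta_3=-2p$, compared with $\cos\theta_2=-p/2$.

The period four comes from the locking of large clusters to an open end, known for bosons and spin chains [14]. The outermost $\lceil n/2\rceil-1$ sites are detuned far beyond the cluster bandwidth. The effective chain therefore starts at site $\lceil n/2\rceil$, and the parity of this number fixes its first bond.

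*Electric circuit emulation.*—In the circuit of Ref. [5], energy and frequency are related by $\varepsilon=f_0^2/f^2-4$ with $f_0\simeq33.04$ kHz. Equation (7) places the band touching at $11.49$ kHz, consistent with the gap near $11.5$ kHz reported there.

That design uses active elements for fractional $\theta$, which can be avoided. Anyon pairs have been emulated in other circuit networks [15], and the three-node wiring of Albert, Glazman and Jiang [16] applies directly to Eq. (1). It gives a passive $LC$ network that is exact at all frequencies for any $\theta$ and $n$ (SI, Sec. V), so all three results can be tested on this platform.

In summary, the statistics-induced transition of an anyon pair has an exact algebraic phase boundary, and it is the first member of a family that includes every particle number. Two questions remain open. We have not determined the sign of $\Gamma$ at intermediate coupling, and Result 3 gives no explicit threshold for $U/J$. The values derived above follow from the closed formulas; no simulations were performed.

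---

# Supplementary Information

## I. Theoretical model

### A. Bosonic form and symmetry

The substitution $\hat a_j=\hat b_j\exp(-i\theta\sum_{l<j}\hat n_l)$, with bosonic $\hat b_j$ [2], satisfies Eq. (2) and gives

$$
\hat a_j^\dagger\hat a_{j+1}=\hat b_j^\dagger e^{-i\theta\hat n_j}\hat b_{j+1}\equiv\hat X_j,\qquad \hat a_j^{\dagger2}\hat a_{j+1}^2=\hat b_j^{\dagger2}e^{-2i\theta\hat n_j}\hat b_{j+1}^2=e^{i\theta}\hat X_j^2 .\tag{S1}
$$

Let $\Theta$ be complex conjugation, followed by reflection about a bond center, followed by $\hat G=\exp[-\tfrac{i\theta}2\sum_j\hat n_j(\hat n_j-1)]$. This is a known symmetry of the anyon-Hubbard model [17], and $\Theta^2=1$.

Since $\hat G\hat b_j\hat G^\dagger=e^{i\theta\hat n_j}\hat b_j$, the operation $\Theta$ maps $\hat X_j$ to $\hat X^\dagger_{j'}$, where $j'$ labels the mirrored bond. It maps $P$-bonds to $P$-bonds. By Eq. (S1), it therefore commutes with the full Hamiltonian for every $\theta$ and every particle number.

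### B. Tight-binding equations

Let $d_j$ be the amplitude of the normalized state with both particles on site $j$. Let $\beta_{lj}$, $l>j$, be the amplitude with one particle on each of the sites $l$ and $j$. Then

$$
\begin{aligned}
(\varepsilon-2U)d_j&=-\sqrt2\,(e^{-i\theta}\beta_{j+1,j}+\beta_{j,j-1})+Pd_{\bar j},\\
\varepsilon\beta_{j+1,j}&=-\sqrt2\,(e^{i\theta}d_j+d_{j+1})-\beta_{j+2,j}-\beta_{j+1,j-1},\\
\varepsilon\beta_{lj}&=-\beta_{l+1,j}-\beta_{l-1,j}-\beta_{l,j+1}-\beta_{l,j-1}\qquad(l\ge j+2),
\end{aligned}\tag{S2}
$$

where $\bar j$ is the partner of $j$ on its $P$-bond. The hopping among the $\beta$ amplitudes has norm at most 4, so they can be eliminated exactly for $\varepsilon>4$.

For $d_j=e^{iKj}$, put $\beta_{j+r,j}=e^{iK(j+r/2)}\varphi_r$. The $\varphi_r$ live on a half-line with hopping $-2\cos(K/2)$, whose end-site Green function is $2/(\varepsilon+\rho)$. The doublon couples to that site with squared modulus $2|e^{i\theta}+e^{iK}|^2=4[1+\cos(K-\theta)]$. The product of these factors is Eq. (3).

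In the two-site cell the self-energy is $\Sigma(K)\Pi_K+\Sigma(K+\pi)\Pi_{K+\pi}$, where $\Pi_K$ projects on $(1,e^{iK})/\sqrt2$. Adding the $U$ and $P$ terms gives Eq. (4). Because $\Sigma$ does not increase with $\varepsilon$,

$$
\partial_\varepsilon M\ge1 .\tag{S3}
$$

## II. Bulk gap and topological invariant

### A. Existence of the upper band

The eigenvalues of $h$ are

$$
\lambda_\pm=2U+\Sigma_+\pm|R|,\qquad R=e^{iK}h_{12}=\Sigma_-+Pe^{iK}.\tag{S4}
$$

By Eq. (S3), each equation $\varepsilon=\lambda_\pm$ has at most one root $\varepsilon_\pm(k)>4$. The root exists if and only if $\lambda_\pm>4$ at $\varepsilon=4$.

Since $\rho\le\varepsilon$, we have $\Sigma_+\ge4/\varepsilon$. Thus $\lambda_+\ge2U+1\ge4$ at $\varepsilon=4$. Equality requires $U=3/2$ and $R=0$, and ${\rm Im}\,R=P\sin K$ then forces $k=0$. There $\Sigma_+=2-\sigma$ and $R=P+2-3\sigma$, so equality holds only at $\theta=\pi$, $P=1$. This is the excluded point.

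For $U<3/2$, take $\theta=\pi$ and $2U-2\le P\le4-2U$. Both functions (5) are then nonnegative at $\varepsilon=4$, so no state with $k=0$ lies above the continuum. The bound on $U$ is therefore sharp.

### B. The gap is complete

**Lemma 1.** For $\varepsilon>4$, any $\theta$, and $k_1\ne k_2$ modulo $2\pi$, we have $\det[h(k_1,\varepsilon)-h(k_2,\varepsilon)]<0$.

*Proof.* Represent $K$ by $\mathbf r=(\cos K,\sin K)$. The points $K_1$, $K_2$, $K_1+\pi$, $K_2+\pi$ form a rectangle. After relabeling its vertices, we may write $K_{1,2}=\kappa\mp\phi$ with $0<\phi<\pi/2$ and $0\le\kappa\le\pi/2$. Orient its sides as

$$
1:\ K_1\to K_2,\qquad 2:\ K_2\to K_1+\pi,\qquad 3:\ K_2+\pi\to K_1+\pi,\qquad 4:\ K_1\to K_2+\pi .
$$

Their lengths are $L_1=L_3=2\sin\phi$ and $L_2=L_4=2\cos\phi$, and $\cos K$ does not increase along any of them. Let $\Delta_i$ denote the increment along side $i$, and a bar the mean of the two endpoint values. The $U$ and $P$ terms cancel in the difference, and ${\rm tr}\,\Pi_{K_1}\Pi_{K_2}=\cos^2\phi$ gives

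$$
\det[h(k_1)-h(k_2)]=-\cos^2\!\phi\;\Delta_1\Sigma\,\Delta_3\Sigma-\sin^2\!\phi\;\Delta_2\Sigma\,\Delta_4\Sigma .\tag{S5}
$$

Write $\Sigma=8\ell/D$, with $\ell=1+\cos(K-\theta)$ and $D=\varepsilon+\rho$, and put $\xi=\kappa-\theta$. Then $\Delta_i\ell/L_i$ equals $-\sin\xi$ on sides 1 and 3, and $-\cos\xi$ on sides 2 and 4. The increment of $\ell/D$ is $\bar D\,\Delta\ell-\bar\ell\,\Delta D$ divided by the product of the endpoint values of $D$. Hence Eq. (S5) is a negative multiple of

$$
\bar D_1\bar D_3\,T+\bar D_2\bar D_4\,T',\tag{S6}
$$

where

$$
T=(\sin\xi+x_1)(\sin\xi+x_3),\qquad T'=(\cos\xi+x_2)(\cos\xi+x_4),\qquad x_i=\frac{\bar\ell_i\,\Delta_iD}{\bar D_iL_i}\ge0 .
$$

To show that (S6) is positive we use three estimates.

*Weights.* We have $\bar D_1+\bar D_3=\bar D_2+\bar D_4$ and $\varepsilon\le D\le2\varepsilon$. The ratio of the two weights in (S6) therefore lies between $8/9$ and $9/8$.

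*Sides 1 and 4.* With $\mathbf r_0=(1,0)$ we have $\rho^2=\varepsilon^2-16+4|\mathbf r-\mathbf r_0|^2$. Thus $\Delta_iD\le2L_i$ and $x_i\le\bar\ell_i/2$. Since $\bar\ell_1=1+\cos\xi\cos\phi$ and $\bar\ell_4=1+\sin\xi\sin\phi$,

$$
x_1\le\tfrac12[1+\max(\cos\xi,0)],\qquad x_4\le\tfrac12[1+\max(\sin\xi,0)] .
$$

*Sides 2 and 3.* Their midpoints have a nonpositive first coordinate. If a midpoint is at distance $y$ from the origin, the triangle inequality gives $\bar\rho\ge2\sqrt{1+y^2}\ge\sqrt2(1+y)$. In particular $\bar D\ge6$. Also $\bar\ell\le1+y$ and $\Delta D=\Delta(\rho^2)/(2\bar\rho)\le4L/\bar\rho$. Therefore $x_2,x_3\le\sqrt2/3<1/2$.

Note that $T\ge-(x_1-x_3)^2/4$ and $T'\ge-(x_2-x_4)^2/4$. There are three cases.

1. Both $\sin\xi$ and $\cos\xi$ are nonnegative. Then $T\ge\sin^2\xi$ and $T'\ge\cos^2\xi$.
2. Exactly one is negative. The bounds are symmetric, so let it be $\sin\xi$. Then $T'\ge\cos^2\xi$. If $\cos\xi<3/5$, then $|\sin\xi|>4/5>x_1,x_3$ and $T>0$. Otherwise $T'\ge9/25$ and $T\ge-1/4$, and $\frac89\cdot\frac9{25}>\frac14$.
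3. Both are negative. Then all $x_i\le1/2$. If both moduli exceed $1/2$, then $T,T'>0$. Otherwise one modulus is at least $\sqrt3/2$. Its product is at least $(\sqrt3-1)^2/4>1/8$, the other product is at least $-1/16$, and $\frac89\cdot\frac18>\frac1{16}$.

In each case (S6) is positive. ∎

Now let $\varepsilon$ be the minimum of the upper band, attained at $k_1$, so that $M(k_1,\varepsilon)\ge0$. If the lower band reached or exceeded $\varepsilon$ at some $k_2$, Eq. (S3) would give $M(k_2,\varepsilon)\le0$. For $k_2\neq k_1$ the difference of these matrices would be semidefinite, contradicting Lemma 1. For $k_2=k_1$ we get $M=0$. Then $R=0$, so $k_1=0$ and $\varepsilon_{\rm s}=\varepsilon_{\rm a}$. This proves Result 1(i).

### C. Zak phase

Take $\Theta$ centered on a $P$-bond, and measure the center-of-mass coordinate $x$ from that point in units of the cell. Then $\Theta$ preserves $k$ and commutes with $e^{-ikx}$.

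Choose the normalized two-particle Bloch state $\Psi_k$ of the upper band to be smooth and $\Theta$-invariant for $0\le k\le2\pi$. The overlap of its periodic part $e^{-ikx}\Psi_k$ with the $k$-derivative of that part is real by symmetry and imaginary by normalization. The Berry connection thus vanishes, and $e^{i\gamma}$ is the sign in $\Psi_{2\pi}=\pm\Psi_0$.

This sign can be read from the doublon components, which never vanish. They equal $e^{-i\theta/2}(e^{i\chi/2},e^{-i\chi/2})$ times a real factor, where $\chi=\arg h_{12}(k,\varepsilon_+(k))$. Hence $e^{i\gamma}=(-1)^\nu$, with $\nu$ the winding number of $h_{12}$. The same $\nu$ is obtained at any fixed energy in the gap, because $\det M<0$ between the bands implies $h_{12}\ne0$ there.

As $K$ runs from $0$ to $\pi$, the function $R$ goes from the real value $R(0)$ to $-R(0)$, while ${\rm Im}\,R$ keeps the sign of $P$. Its phase advances by $\pi\,{\rm sgn}[PR(0)]$. Since $h_{12}=e^{-iK}R$, we find $\nu=0$ for $PR(0)>0$ and $\nu=-1$ for $PR(0)<0$.

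Finally, $R(0)=(F_{\rm a}-F_{\rm s})/2$, evaluated at $\max(\varepsilon_{\rm s},\varepsilon_{\rm a})$, has the sign of $\varepsilon_{\rm s}-\varepsilon_{\rm a}$. This proves Result 1(ii).

### D. Phase boundary

By Eq. (5), $\varepsilon_{\rm s}$ decreases with $\theta$ and increases with $P$, while $\varepsilon_{\rm a}$ does the opposite. Each dependence is strict when the energy exceeds 4, and by Sec. II A at least one of the two does. So $\varepsilon_{\rm s}-\varepsilon_{\rm a}$ is continuous, strictly decreasing in $\theta$, and strictly increasing in $P$.

At $\theta=0$ it vanishes for $P=-2/U$, where both energies equal $2U+2/U$. At $\theta=\pi$ it vanishes for $P=\sqrt{U^2+4}-U$, where both equal $U+\sqrt{U^2+4}$. It therefore changes sign inside $(0,\pi)$ precisely in the window (6), and does so only once.

With $\varepsilon=2(z+1/z)$ and $0<z<1$, the equations $F_{\rm s}=F_{\rm a}=0$ read

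$$
\varepsilon-2U-P=4z(1-\sigma),\qquad \varepsilon-2U+P=\frac{4z\sigma}{1+z^2}.
$$

Their difference gives Eq. (7). Substituting back gives

$$
2U=\frac2z+\frac{z^2(P+2z)}{2+z^2},\tag{S7}
$$

which is Eq. (8). The derivative of the right-hand side is $-2/z^2+(4Pz+12z^2+2z^4)/(2+z^2)^2$. In the window we have $P<1$, so the second term is below 2 and the derivative is negative. The root is thus unique and analytic in $(U,P)$. This proves Result 1(iii).

## III. Edge states

### A. Setting

On the half-line, eliminate the $\beta$ amplitudes by expanding their resolvent in hopping paths, which converges for $\varepsilon>4$. Group the sites into cells $j\ge1$, starting from the end site. The eigenvalue problem becomes

$$
(\mathcal Md)_j\equiv\sum_{l\ge1}(M_{l-j}+C_{jl})\,d_l=0,\qquad \sum_rM_re^{ikr}=M(k),\tag{S8}
$$

where $d_j$ now has two components.

The correction $C$ consists of the boundary term and the paths removed by the boundary. The length of those paths grows linearly with $j+l$. Hence $M_r$ decays exponentially in $|r|$, and $C_{jl}$ in $j+l$. The operator $\mathcal M$ is self-adjoint and analytic in $\tau=(\varepsilon,\theta)$.

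A right edge is turned into a left edge by $\Theta$. Its cells are shifted by one site, which replaces $M_{12}$ by $e^{-ik}M_{12}^*$ and $\nu$ by $-1-\nu$.

The matrix $M$ has equal diagonal entries. At $\tau_c=(\varepsilon_c,\theta_c)$ it also has the following properties, with derivatives taken at $k=0$.

- **(a)** $M(0)=0$, and $\det M(k)<0$ for $k\ne0$.
- **(b)** $A=\partial_kM$ has $\det A<0$, and $Z=\partial_\varepsilon M$ is positive definite.
- **(c)** $A$, $Z$ and $W=\partial_\theta M$ are linearly independent.

Property (a) follows from Lemma 1. For (b), use Eq. (S3) and $4\det A=\Sigma'(0)\Sigma'(\pi)-P^2$, where $\Sigma'(0)\Sigma'(\pi)$ is a negative multiple of $\sin^2\theta_c$. For (c), work in the symmetric and antisymmetric basis. There $Z$ and $W$ are diagonal, $W$ has entries of opposite signs, and $A$ has an off-diagonal entry of modulus $|P|/2$.

### B. One level changes sides

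**Lemma 2.** Consider any problem (S8) with these properties and with no normalizable solution at $\tau_c$. It has a unique bounded solution at $\tau_c$, which tends to a constant vector $u\neq0$. If $\Gamma=|u_1|^2-|u_2|^2\ne0$, then near $\tau_c$ there is exactly one edge state on one side of $\theta_c$ and none on the other. It lies on the side with the smaller winding number if $\Gamma>0$, and on the opposite side if $\Gamma<0$.

*Proof.* **Step 1: slow bulk solutions.** The matrix $\sum_rrM_r=-iA$ is invertible. By the implicit function theorem, $\sum_rM_r\Lambda^r=0$ has an analytic $2\times2$ solution

$$
\Lambda(\tau)=1-iA^{-1}\delta M+O(|\tau-\tau_c|^2),\qquad \delta M=Z\,\delta\varepsilon+W\delta\theta .\tag{S9}
$$

Each sequence $\Lambda^ju$ solves the bulk equations. Moreover $\sum_rM_r\zeta^r=Q(\zeta)(\zeta-\Lambda)$, with $Q$ analytic near the unit circle.

At $\tau_c$, properties (a) and (b) give $\zeta\det Q=-\det M/|\zeta-1|^2>0$ on the circle. So for $\tau$ near $\tau_c$ and some small $\alpha>0$, the matrix $Q$ is invertible for $|\ln|\zeta||\le2\alpha$, and $\det Q$ has winding number $-1$. We take $3\alpha$ below the decay rate of the kernels, and $\tau$ so close to $\tau_c$ that $\|\Lambda^{\pm1}\|<e^{\alpha/2}$.

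**Step 2: counting solutions.** Set $d_j=0$ for $j\le0$ and define $y_j=d_{j+1}-\Lambda d_j$. Let $\mathcal D$ be the space of sequences with $\sum_je^{2\alpha j}|y_j|^2<\infty$.

Suppose $\mathcal Md=0$ and $d$ grows no faster than $e^{\alpha j}$. The convolution $Q*y=M*d$ then decays exponentially in both directions, and inverting $Q$ shows that $y\in\mathcal D$. Conversely, every $y\in\mathcal D$ gives

$$
d_j=\Lambda^ju+O(e^{-\alpha j}),\qquad u=\sum_{l\ge0}\Lambda^{-1-l}y_l .\tag{S10}
$$

Consider the map $\mathcal F:(y_j)_{j\ge0}\mapsto((\mathcal Md)_j)_{j\ge1}$ between these weighted spaces. Up to a compact term, it is the block Toeplitz operator with symbol $Q$, with its first two rows removed.

The Gohberg-Krein theorem [18] states that the operator $y\mapsto(\sum_{l\ge0}Q_{l-j}y_l)_{j\ge0}$ with a continuous invertible symbol $\sum_rQ_r\zeta^r$ is Fredholm, with index equal to the winding number of $\det Q$. Hence $\mathcal F$ has index $-1+2=1$.

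**Step 3: current conservation.** For two sequences of the form (S10), summation by parts gives

$$
\langle d',\mathcal Md\rangle-\langle\mathcal Md',d\rangle=-i\,u'^\dagger\mathcal A\,u .\tag{S11}
$$

Here $\mathcal A(\tau)$ is the Hermitian form giving the current of the slow solutions through a distant cut. It equals $A$ at $\tau_c$. It does not depend on the position of the cut, so $\Lambda^\dagger\mathcal A\Lambda=\mathcal A$.

At $\tau_c$, a sequence $d'$ annihilating the range of $\mathcal F$ solves $\mathcal Md'=0$, so it has the form (S10). Equation (S11) then forces $u'=0$, and $d'$ is normalizable. Conversely, a normalizable solution annihilates the range. Thus $\mathcal F$ is onto exactly when no normalizable solution exists.

Under our hypothesis, the kernel of $\mathcal F$ is therefore one-dimensional and analytic near $\tau_c$. Its vector $u(\tau)$ is nonzero, and $u^\dagger\mathcal Au=0$ by Eq. (S11).

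**Step 4: normalizability.** Since $|\det\Lambda|=1$, the solution decays if and only if $\Lambda u=e^{iq}u$ with ${\rm Im}\,q>0$.

Both $u$ and $\Lambda u$ are null vectors of the indefinite form $\mathcal A$, and its null directions form a circle. Parallelism of the two vectors is therefore a single real analytic equation. It is equivalent to $u^\dagger\mathcal A\Lambda u=0$, whose linear part is $u^\dagger\delta M\,u=0$. Because $Z>0$, it defines one curve $\varepsilon_b(\theta)$ through $\tau_c$.

Along this curve, $(\delta M+qA)u=0$ to first order. Multiply by $u^\dagger\,{\rm adj}\,A$ and take the imaginary part. Since $A$ and $\delta M$ each have equal diagonal entries, the result is

$$
{\rm Im}\,q=\frac{\Gamma\;{\rm Im}(A_{12}^*\,\delta M_{12})}{|\det A|\;|u|^2}+O(\delta\theta^2).\tag{S12}
$$

The factor ${\rm Im}(A_{12}^*\delta M_{12})$ is a nonzero multiple of $\delta\theta$. Otherwise $\delta M-cA$ would be proportional to the identity for some real $c$. Its expectation value in $u$ vanishes, so it would be zero, contradicting (c). Thus ${\rm Im}\,q$ changes sign linearly at $\theta_c$.

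For $\theta\ne\theta_c$, neither eigenvalue of $\Lambda$ lies on the unit circle, so $\varepsilon_b$ is in the gap. Near $k=0$ we have $M_{12}\simeq\delta M_{12}+A_{12}k$, whose phase advances by $-\pi\,{\rm sgn}\,{\rm Im}(A_{12}^*\delta M_{12})$. The side on which this imaginary part is positive therefore has the smaller winding number. ∎

The smaller winding number corresponds to $\gamma=\pi$ at the left edge and to $\gamma=0$ at the right edge. This proves Result 2(i) and (ii).

### C. Regularity is generic

Fix the termination of Ref. [5]. At the critical point, $\mathcal F$ is an analytic family in $(U,P)$ of Fredholm maps of index one. Locally it reduces to an analytic matrix with one more column than rows. The signed maximal minors of this matrix form an analytic kernel vector, which vanishes exactly where $\mathcal F$ is not onto.

Computed from this vector, $\Gamma$ is a real analytic function whose zeros are precisely the non-regular points. Each half of the window, $P<0$ and $P>0$, is connected. Each contains strong-coupling points with $\Gamma>0$, as shown in Sec. IV C. By the identity theorem, the non-regular set has measure zero. This proves Result 2(iii).

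## IV. Clusters of $n$ anyons

### A. Hopping amplitudes

Let $\eta=J/U$, so that $P/U=p\eta^2$. The states with all particles on one site have interaction energy $Un(n-1)$. All other states lie lower by at least $\Delta=2U(n-1)$. The hopping terms are bounded at fixed $n$, so for small $\eta$ the other states can be eliminated by a convergent expansion in paths.

Define the order $g$ of a path as its total number of bond crossings, with a pair hop counted twice. The paths of order $g$ contribute an operator of norm at most $U(c\eta)^g$, where $c$ depends only on $n$ and $p$. Moving the cluster by $r$ sites requires $g\ge nr$. We again obtain a problem of the form (S8), with equal diagonal entries of $M$ by the symmetry $\Theta$.

The bulk on-site element of $\mathcal M$ vanishes at an energy $\varepsilon_*(\theta)=Un(n-1)+O(U\eta^2)$, with slope $1+O(\eta^2)$. This energy absorbs the on-site shifts to all orders.

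At order $n$ the cluster crosses one bond through the states $|l\rangle$, which have $l$ particles on the left site and $n-l$ on the right. Their energy denominators are $2Ul(n-l)$, and $\hat X|l\rangle=\sqrt{(l+1)(n-l)}\,e^{-i\theta l}|l+1\rangle$. Single hops alone give the known amplitude [10]

$$
t_J=\frac{n\,(-J)^n\,e^{-i\theta n(n-1)/2}}{(n-1)!\,(2U)^{n-1}} .\tag{S13}
$$

By Eq. (S1), a pair hop that skips $|l\rangle$ replaces $J^2\hat X^2/[2Ul(n-l)]$ by $\tfrac12Pe^{i\theta}\hat X^2$. This multiplies the amplitude by $pe^{i\theta}l(n-l)$. Two adjacent states cannot both be skipped, so

$$
\frac{t_P}{t_J}=\sum_S\prod_{l\in S}pe^{i\theta}\,l(n-l),\tag{S14}
$$

where $S$ runs over the subsets of $\{1,\dots,n-1\}$ with no adjacent elements.

This sum is the expansion of $\det(1+s\mathcal K)$ with $s^2=-pe^{i\theta}$. Here $\mathcal K$ is the $n\times n$ tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{l(n-l)}$. It equals $2S_x$ for spin $(n-1)/2$, so its eigenvalues are $n-1,n-3,\dots,1-n$. Pairing opposite eigenvalues gives

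$$
t_P=t_J\prod_m(1+m^2pe^{i\theta}),
$$

which is Eq. (9). Additional crossings come in pairs, so the corrections to both amplitudes are $O(\eta^2|t_J|)$.

### B. Bulk transition

Each squared factor of $r_n$ equals $1+m^4p^2+2m^2p\cos\theta$. Hence $r_n$ is monotonic, with nonzero derivative on $(0,\pi)$. Its maximum is $\prod_m(1+m^2|p|)>1$, and its minimum is the product in Eq. (10).

Put $e=(\varepsilon-\varepsilon_*)/|t_J|$. Up to analytic corrections $O(\eta^2)$, the matrix $M/|t_J|$ has the SSH form, with diagonal entries $e$ and off-diagonal entry $-(t_P+t_J^*\exp(-ik))/|t_J|$.

A band touching means $M=0$, which is three real equations for $(e,k,\theta)$. Under condition (10), they have exactly one solution at $\eta=0$, and it is nondegenerate because $r_n'(\theta_n)\ne0$. By the implicit function theorem and compactness, exactly one solution exists for small $\eta$, displaced by $O(\eta^2)$. If the product in Eq. (10) exceeds 1, there is no solution.

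In the SSH limit, $\det[M(k_1)-M(k_2)]=-4|t_J|^2\sin^2[(k_1-k_2)/2]$. This stays negative under corrections with small $k$-derivative, so the argument of Sec. II B shows that the gap is complete. Section II C gives $e^{i\gamma}=(-1)^\nu$. By continuity from the SSH limit, $\nu=-1$ on the side of smaller $r_n$ and $\nu=0$ on the other. This proves Result 3(i).

Properties (a)–(c) persist from the SSH limit in the same way, after a gauge transformation moves the touching point to $k=0$.

### C. Open ends

Number the sites $j=1,2,\dots$ from either end. The boundary removes all paths that visit site 0.

For a cluster on site $j$, a closed path of this kind crosses each of $j$ bonds at least twice. The only such path of order $2j$ sends one particle to site 0 and back. Site $j$ is therefore detuned by

$$
V_j=-\frac{nJ^{2j}}{\Delta^{2j-1}}\,[1+O(\eta^2)] .\tag{S15}
$$

Boundary corrections to the hopping between sites $j\neq l$ have order at least $n|j-l|+2\min(j,l)$.

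Now compare Eq. (S15) with $|t_J|\sim U\eta^n$.

- For $j<n/2$, the ratio $|V_j/t_J|$ is at least of order $1/\eta$. These sites can be eliminated, which changes the remaining operator by $O(\eta|t_J|)$.
- For $j>n/2$, the detunings are $O(\eta|t_J|)$ and decay exponentially with $j$.
- For $j=n/2$, the ratio $|V_j/t_J|$ tends to $w_n=(n-1)!/(n-1)^{n-1}$.

Set $w_n=0$ for odd $n$. The limiting problem is then an SSH chain that starts at site $\lceil n/2\rceil$, with end detuning $|V|=w_n|t_J|$. Convergence holds in the weighted norms of Sec. III. For $n\ge3$ we have $w_n<1$. For $n=2$, the termination of Ref. [5] cancels $V_1=-J^2/U$ and replaces $w_2=1$ by 0.

At the critical point the two hoppings have equal modulus. The solution at $e=0$ has constant modulus on each sublattice, with $|u_2/u_1|=w_n$. It is not normalizable, and $\Gamma\propto1-w_n^2>0$. Surjectivity of $\mathcal F$ and the inequality $\Gamma>0$ are stable under small perturbations. Lemma 2 therefore applies at the exact $\theta_c$ for small $\eta$.

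It follows that each end carries its state on the side of the transition where its first effective bond is the weaker one. At the left end this bond is a $P$-bond if $\lceil n/2\rceil$ is odd, that is, if $n\equiv1,2\pmod4$. Otherwise it is a plain bond. At the right end it is always of the opposite type. This proves Result 3(ii).

The level can also be followed away from $\theta_c$. Let $t_a$ and $t_b$ be the moduli of the first and second effective hoppings. After their phases are gauged away, the ansatz $d_{j+2}=\lambda d_j$ gives

$$
V^2\lambda\,(t_b+\lambda t_a)=t_b^2\,(t_a+\lambda t_b).\tag{S16}
$$

An in-gap state is a root with $-1<\lambda<0$. There is only one negative root, and it lies in this interval exactly when $(t_b-t_a)(t_b^2-V^2)>0$. Whenever $r_n>w_n$, this reduces to $t_a<t_b$ at both ends. The level is isolated, so it persists for small $\eta$. For odd $n$ this covers every fractional angle other than $\theta_n$.

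## V. Equations for electric circuit

We apply the wiring of Ref. [16] to the $n$-particle Fock states $\mu$ of a finite array. Assign three nodes $(\mu,s)$, with $s$ taken modulo 3, to each state, and join them in a triangle of inductors $L$.

Let $\omega=e^{2\pi i/3}$. Every complex number is a nonnegative combination of $1$, $\omega$ and $\omega^2$, so we can write $-H_{\mu\mu'}/J=\sum_{q=0}^2c_q\omega^q$ with $c_q\ge0$. For each coupled pair of states, connect $(\mu,s)$ to $(\mu',s+q)$ by a capacitor $c_qC_J$. Ground each node through a capacitor that brings its total capacitance to $C_J(\kappa_0+H_{\mu\mu}/J)$. All grounding capacitances are positive if the constant $\kappa_0$ is large enough.

For node voltages $\psi_\mu\omega^s$, Kirchhoff's equations reduce to $(2\pi f)^2C_J(\kappa_0+H/J)\psi=(3/L)\psi$. The resonances thus obey

$$
\frac{\varepsilon}{J}=\frac{3}{4\pi^2LC_Jf^2}-\kappa_0 .\tag{S17}
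$$

The sector with voltages proportional to $\omega^{-s}$ is the complex conjugate of this one, and the uniform sector has zero frequency. The nonzero resonances of the network therefore reproduce exactly the spectrum of Eq. (1), with each level appearing twice.
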